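# A short proof of the Blecher–Magajna theorem on dual operator systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Magajna proved that an operator system with an operator space predual has a unital, completely isometric, weak\* homeomorphic representation as a weak\* closed operator system. We give a short proof from textbook functional analysis. Extend a weak\* continuous state on $M_n(X)$ arbitrarily to an ambient $C^*$-algebra. Its GNS representation need not be weak\* continuous on $X$, but its compression to the span of $n$ explicit vectors is. The direct sum of these compressions is the required representation. The proof covers nonselfadjoint unital operator spaces at the same time.

## 1. Introduction

As in [BM], a *unital operator space* is a linear subspace $X\subseteq B(K)$ containing the identity $1$ of a complex Hilbert space $K$. It is an *operator system* if it is also selfadjoint. A *state* on $X$ is a linear functional $f$ with $f(1)=\|f\|=1$. For a linear map $\varphi$ on $X$, we write $\varphi_n$ for its entrywise action on $M_n(X)$.

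Suppose that $X=E^*$ completely isometrically, for a complete operator space $E$. The weak\* topology on $X$ always means $\sigma(X,E)$, and *normal* means weak\* continuous. The given inclusion $X\subseteq B(K)$ is not assumed to be normal.

**Theorem** (Blecher–Magajna). *Let $X$ be a unital operator space which is the dual of an operator space. Then there are a Hilbert space $H$ and a unital complete isometry $\Phi:X\to B(H)$ such that $\Phi(X)$ is weak\* closed and $\Phi$ is a weak\* homeomorphism onto $\Phi(X)$. If $X$ is an operator system, then so is $\Phi(X)$, and $\Phi$ is a complete order isomorphism onto it.*

This statement contains the main theorem of [BM] (Theorem 1.1) and its nonselfadjoint version (Theorem 2.8).

### Previous work

The proof in [BM] has four stages.

1. It shows that normal states are weak\* dense in all states, using the Blecher–Neal theorem that the involution is weak\* continuous [BN].
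2. Given a normal state $f$ on $M_n(X)$, it adapts the minimax argument from the proof of Ruan's theorem. This yields a state $\omega$ on $M_n$ with $|f(avb)|\le\omega(aa^*)^{1/2}\|v\|\,\omega(b^*b)^{1/2}$.
3. It builds an $M_n$-bimodule map from this inequality and identifies it as the amplification of a map on $X$. It proves complete contractivity by Smith's theorem on module maps [S2], and then checks unitality and normality.
4. For nonselfadjoint $X$, it proves a second density theorem and applies the construction to the operator system generated by $X$.

I know of no simpler proof in the literature. Ng [N, Lemma 3.4] uses the construction of [BM] for matrix ordered spaces, with an added verification of complete positivity. Blecher and Russell [BR, Theorem 3.5] deduce the real case from the complex one. Lin and Todorov [LT, §4] prove a module version. Dannemüller and Netzer [DN] obtain related realizations for pairs of operator systems whose matrix cones are assumed to be dual to each other.

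One could also replace stages 2 and 3 by the method of Choi and Effros ([CE]; see [P, Chapters 6 and 13]). That route needs the correspondence between positive functionals on $M_n(X)$ and completely positive maps $\psi:X\to M_n$. It then needs a normalization, because $\psi(1)$ need not be the identity or even invertible.

### What is new

The contribution is the proof, and in particular the use of Lemma 2 below. The routes above construct a map abstractly and then work to make it unital and completely contractive. Our map is a compression of a $*$-representation, so it has both properties by construction. Its normality follows from a single identity.

This removes the minimax argument, the auxiliary state, the module map theorem, and any need for the Choi–Effros correspondence or a normalization. Selfadjointness of $X$ plays no role, so stage 4 and the continuity of the involution also disappear.

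In place of the two density theorems we need one separation argument, Lemma 1. Its idea is not new: it condenses [BM, Lemma 2.5 and Corollary 2.6], and this use of the Krein–Smulian theorem goes back to Sakai's work on $W^*$-algebras. We prove it in full. Lemma 2 combines two familiar devices. Compression to the span of the coordinates of a vector occurs in Smith's lemma [S1]. Cutting a representation down to a part with normal coefficients occurs in Le Merdy's work on dual operator algebras [LM]. No result from these papers is used.

## 2. Standard facts

Write $\operatorname{Re}y=(y+y^*)/2$ for an operator $y$. We use the Hahn–Banach theorem and the following facts.

**(a) Krein–Smulian theorem.** A convex subset of a dual Banach space is weak\* closed if its intersection with every closed ball about $0$ is weak\* closed.

**(b) GNS construction.** A functional $F$ on a unital $C^*$-algebra with $F(1)=\|F\|=1$ has the form $\langle\pi(\cdot)\xi,\xi\rangle$, where $\pi$ is a unital $*$-representation and $\xi$ is a unit vector.

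**(c)** For a Hilbert space operator $x$,
$$
\|x\|\le1\iff
\operatorname{Re}\begin{pmatrix}1&2x\\0&1\end{pmatrix}
=\begin{pmatrix}1&x\\x^*&1\end{pmatrix}\ge0 .
$$
Indeed, $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ is selfadjoint, has norm $\|x\|$, and is unitarily equivalent to its negative.

**(d)** A normal linear isometry $\Phi$ between dual Banach spaces has weak\* closed range and is a weak\* homeomorphism onto it. Indeed, write $\Phi=T^*$. By the closed range theorem, $T$ is surjective and $\Phi$ has range $(\ker T)^\perp$. Surjectivity says that every normal functional on the domain of $\Phi$ has the form $\omega\circ\Phi$ with $\omega$ normal. Hence $\Phi^{-1}$ is weak\* continuous.

**(e)** If $X=E^*$ as an operator space, then $M_n(X)$ is a dual Banach space whose weak\* topology is that of entrywise weak\* convergence. Indeed, by the definition of the operator space dual,
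$$
\|[x_{ij}]\|=\sup\big\{\|[x_{ij}(u_{kl})]\| : m\ge1,\ [u_{kl}]\in M_m(E),\ \|[u_{kl}]\|\le1\big\}.
$$
This is an equivalent norm on $(E^{n^2})^*$ with weak\* closed unit ball, so it is a dual norm.

## 3. The proof

**Lemma 1.** *Let $Y$ be a unital operator space which is a dual Banach space. If $z\in Y$ and $\operatorname{Re}z\not\ge0$, then $\operatorname{Re}f(z)<0$ for some normal state $f$ on $Y$.*

*Proof.* Let $C$ be the convex cone $\{y\in Y:\operatorname{Re}y\ge0\}$. For a unit vector $\eta$ and $t>0$,
$$
\|(t1-y)\eta\|^2=t^2-2t\operatorname{Re}\langle y\eta,\eta\rangle+\|y\eta\|^2 .
$$
Hence, for $y\in Y$ with $\|y\|\le r$,
$$
y\in C\iff \|t1-y\|^2\le t^2+r^2\ \text{ for all }t>0 .
$$
For the implication from right to left, let $t\to\infty$ in $\operatorname{Re}\langle y\eta,\eta\rangle\ge-r^2/(2t)$. Thus $\{y\in C:\|y\|\le r\}$ is an intersection of closed balls of $Y$, and so is weak\* closed. By (a), $C$ is weak\* closed.

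Separating $z$ from the cone $C$ gives a normal functional $f$ with $\operatorname{Re}f\ge0$ on $C$ and $\operatorname{Re}f(z)<0$. If $\|y\|\le1$, then $1-y\in C$, so $\operatorname{Re}f(y)\le\operatorname{Re}f(1)$. Thus $\|f\|\le\operatorname{Re}f(1)$, which forces $f(1)=\|f\|$. The required state is $f/\|f\|$. ∎

From now on, $X\subseteq B(K)$ is as in the Theorem.

**Lemma 2.** *For every normal state $f$ on $M_n(X)$, there are a Hilbert space $L$ of dimension at most $n$, a normal unital complete contraction $\varphi:X\to B(L)$, and a vector $\zeta\in L^n$ such that*
$$
f(y)=\langle\varphi_n(y)\zeta,\zeta\rangle\qquad(y\in M_n(X)).\tag{1}
$$
*The map $\varphi$ is the restriction to $X$ of a compression of a $*$-representation of $B(K)$.*

*Proof.* Extend $f$ to a functional of norm one on $M_n(B(K))=M_n\otimes B(K)$. By (b), the extension has the form $\langle\pi(\cdot)\xi,\xi\rangle$. With $e_{ij}$ the matrix units of $M_n$, put
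$$
\xi_j=\pi(e_{1j}\otimes1)\xi,\qquad
L=\operatorname{span}\{\xi_1,\dots,\xi_n\},\qquad
\varphi(x)=P_L\,\pi(I_n\otimes x)|_L ,
$$
where $P_L$ is the orthogonal projection onto $L$. As a compression of a unital $*$-representation, $\varphi$ is unital and completely contractive. Since $e_{i1}e_{1j}=e_{ij}$,
$$
\langle\varphi(x)\xi_j,\xi_i\rangle=f(e_{ij}\otimes x)\qquad(x\in X).\tag{2}
$$
The right side is normal in $x$, and the $\xi_j$ span the finite-dimensional space $L$. Hence $\varphi$ is normal. Putting $x=y_{ij}$ in (2) and summing over $i,j$ gives (1) with $\zeta=(\xi_1,\dots,\xi_n)$. ∎

**Proof of the Theorem.** For every $n$ and every normal state $f$ on $M_n(X)$, choose $\varphi^f:X\to B(L_f)$ as in Lemma 2. Set
$$
H=\bigoplus_f L_f,\qquad \Phi=\bigoplus_f\varphi^f .
$$
Then $\Phi$ is unital and completely contractive. It is also normal. Indeed, a trace class operator $T$ on $H$ has diagonal blocks $T_f$ with $\sum_f\|T_f\|_1\le\|T\|_1$, so $\operatorname{tr}(T\Phi(\cdot))=\sum_f\operatorname{tr}(T_f\varphi^f(\cdot))$ is a norm convergent sum of normal functionals.

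Let $x\in M_m(X)$ with $\|x\|>1$, and put
$$
z=\begin{pmatrix}1&2x\\0&1\end{pmatrix}\in M_{2m}(X).
$$
By (c), $\operatorname{Re}z\not\ge0$. By (e) and Lemma 1, some normal state $f$ on $M_{2m}(X)$ has $\operatorname{Re}f(z)<0$. By (1), the real part of
$$
\varphi^f_{2m}(z)=\begin{pmatrix}1&2\varphi^f_m(x)\\0&1\end{pmatrix}
$$
is not positive. By (c) again, $\|\Phi_m(x)\|\ge\|\varphi^f_m(x)\|>1$. By homogeneity, $\Phi$ is a complete isometry. By (d), it is a weak\* homeomorphism onto a weak\* closed subspace.

Finally, let $X$ be an operator system. As a direct sum of compressions of $*$-representations, $\Phi$ preserves adjoints and is completely positive. In particular, $\Phi(X)$ is an operator system. If $\Phi_n(y)\ge0$, then $y=y^*$ by injectivity, and (1) gives $f(y)\ge0$ for every normal state $f$ on $M_n(X)$. Lemma 1 then gives $y\ge0$. Thus $\Phi$ is a complete order isomorphism onto its range. ∎

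## 4. Two remarks

Neither remark is needed for the proof.

**Module actions.** Enlarging $L$ gives the module version of the theorem, which for operator systems is due to Lin and Todorov [LT, §4]. Let $M$ be a von Neumann algebra and $\theta:M\to B(K)$ a unital $*$-representation, not necessarily normal. Suppose that $(a,x,b)\mapsto\theta(a)x\theta(b)$ maps $M\times X\times M$ into $X$ and is separately weak\* continuous. Then $\Phi$ can be chosen so that $\rho=\Phi\circ\theta$ is a normal $*$-representation and
$$
\Phi(\theta(a)x\theta(b))=\rho(a)\Phi(x)\rho(b).
$$

To see this, put $\sigma(a)=\pi(I_n\otimes\theta(a))$ in the proof of Lemma 2, and take for $L$ the closed span of all the vectors $\sigma(a)\xi_j$. Identity (2) becomes
$$
\langle\varphi(x)\sigma(a)\xi_j,\sigma(b)\xi_i\rangle=f\big(e_{ij}\otimes\theta(b)^*x\theta(a)\big).
$$
The right side is normal in $x$, and the vector functionals on the left span a norm dense subspace of the predual of $B(L)$. So $\varphi$ is still normal, (1) still holds, and the proof of the Theorem is unchanged. Since $L$ reduces $\sigma$, the map $\rho$ is a $*$-representation and the module identity holds. Finally, $\rho$ is normal because $\theta:M\to X$ and $\Phi$ are normal.

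**Compactness alone cannot replace Krein–Smulian.** Any proof must use the completeness of the predual, and not just the weak\* compactness of balls. Let $X=\ell^\infty$, and let $E_0\subseteq\ell^1$ consist of the sequences $\big(p(k)(-1/2)^k\big)_{k\ge0}$ with $p$ a polynomial.

If $a\in\ell^\infty$ annihilates $E_0$, then $\sum_k a_kw^k$ vanishes to infinite order at $w=-1/2$, so $a=0$. Hence $E_0$ is dense in $\ell^1$, and $\sigma(X,E_0)$ agrees with the weak\* topology on bounded sets. But $E_0$ contains no state, since $(-1)^kp(k)\ge0$ for all $k$ forces $p=0$. Therefore no unital contraction $X\to B(H)$ with $H\ne0$ is continuous from $\sigma(X,E_0)$ to the weak\* topology.
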